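\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Ac{\mathcal{A}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Ic{\mathcal{I}}
\def\Lc{\mathcal{L}}
\def\Vc{\mathcal{V}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\kk{\mathsf{k}}
\def\smin{\underline{\sigma}}
\def\smax{\overline{\sigma}}

\title{A Stochastic Target Problem with Controlled Loss for Branching Diffusions:\\ the Optimal Bramson Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least initial capital from which a controlled branching diffusion meets a target on all its branches with a prescribed probability. For state-independent coefficients and a linear target, this capital is linear in the horizon $T$ to first order. We determine the second term, which is governed by the set of volatilities that minimise the speed of the extremal particle. For a single nondegenerate minimiser the correction is logarithmic. We compute it up to a bounded error and find that feedback control changes Bramson's coefficient. Degenerate minimisers produce every power of $T$ between $0$ and $1/2$, and several nondegenerate minimisers produce an explicit multiple of $T^{1/3}$. For every compact control set, the correction divided by $\sqrt T$ converges, and its limit is positive exactly when the minimisers form a set of positive Lebesgue measure. An application to a cryptocurrency market with forks is given in closed form.
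\end{abstract}

\noindent\textbf{MSC Classification- }93E20, 60J80, 35K55, 35B40, 91G20

\noindent{\small\textbf{Keywords---} Stochastic target control, quantile hedging, branching diffusion process, Hamilton--Jacobi--Bellman equation, Fisher--KPP equation, Bramson correction.}

\section{Introduction}

Many questions of risk management ask for the cheapest starting point from which a controlled system can be steered into a given set. Soner and Touzi \cite{ST1,ST2} developed the theory of such stochastic target problems when the constraint holds almost surely. This requirement is often too expensive, or impossible to meet, and one then prescribes a probability of success. This leads to the quantile hedging of F\"ollmer and Leukert \cite{FL} and to the target problems with controlled loss of Bouchard, Elie and Touzi \cite{BET}. For a single diffusion, long-horizon criteria of this type are related to risk-sensitive control, see Pham \cite{Pham}.

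The control of branching diffusions goes back to \"Ust\"unel \cite{Ust} and Nisio \cite{Nisio}. Claisse \cite{Claisse} characterised the value of a multiplicative criterion through a Hamilton--Jacobi--Bellman (HJB for short) equation, and Ocello \cite{Ocello} treats interacting particles. Kharroubi and Ocello \cite{KO} brought the two subjects together. Motivated by options on cryptocurrencies that may fork, they require the target to be met almost surely on every branch. The variational inequality they obtain contains neither the branching rate nor, apart from the maximal number of children, the offspring law. Moreover, as we shall see, the almost sure price of a linear target is infinite when no control removes all the risk. The almost sure formulation therefore does not measure the cost of branching.

In this paper we measure this cost. We allow a fixed probability of failure and study the resulting price $v(T)$ for large horizons, when the coefficients depend only on the control and the target is linear. Each action $a$ then gives the hedging shortfall a drift $b(a)$ and a volatility $\sigma(a)$. Let $r$ be the growth rate of the population. To first order $v(T)\approx c_*T$, where $c_*=\min_a\{b(a)+\sqrt{2r}\,\sigma(a)\}$, and a constant control achieves this rate. For such a control with volatility $\sigma_*$, Bramson's theorem \cite{Br78,Br83} gives the price
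\[
c_*T-\frac32\,\frac{\sigma_*}{\sqrt{2r}}\,\log T+O(1)\;.
\]
The real question is what can be gained by adapting the control on each branch.

Theorem \ref{main} answers it in terms of the set $\Sigma$ of volatilities of the actions attaining $c_*$. Write $b(\sigma)$ for the least drift available at volatility $\sigma$. If $\Sigma=\{\sigma_*\}$ and $b$ is smooth near $\sigma_*$ with $b''(\sigma_*)>0$, then
\[
v(T)=c_*T-\frac32\left(\frac{\sigma_*}{\sqrt{2r}}+\frac1{b''(\sigma_*)}\right)\log T+O(1)\;.
\]
If the minimum is flatter, the correction is a power of $T$. If $\Sigma$ consists of two or more nondegenerate points, it is an explicit multiple of $T^{1/3}$. If $\Sigma$ is an interval, it is equivalent to $|\Sigma|\sqrt{2T/\pi}$. No control set gives more than a multiple of $\sqrt T$.

These are results on the front position for a fully nonlinear version of the Fisher--KPP equation of McKean \cite{McK}. The factor $3/2$ is known for its robustness among pulled fronts, see Ebert and van Saarloos \cite{EvS}. Larger delays are known to arise from a prescribed time-dependent variance \cite{FZ,NRR,MZ} and from singular reaction terms \cite{BH}. Here the environment is homogeneous and the reaction is the classical one, and the new delays come from optimisation alone. We know of no earlier second-order result for the extremes of a controlled branching diffusion.

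We first reduce the problem to the HJB equation by a verification argument in the spirit of \cite{Nisio,Claisse}, and take logarithms as in Evans and Souganidis \cite{ES}. In the logarithmic regime, the leading edge is described by a \emph{power} of a solution to the Dirichlet heat equation. Our barriers are modelled on the Dirichlet picture used by Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} for the classical equation. The other regimes need a different tool, because the front contains several exponential decay rates at once. We compare Legendre transforms instead, which reduces the constants to a singular ordinary differential equation. The integrals over decay rates that appear there are akin to the cutoff computation of Brunet and Derrida \cite{BD}. We do not treat state-dependent coefficients, and for a single degenerate minimiser we obtain the order of the correction but not its constant.

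The paper is organized as follows. Section \ref{sec2} states the problem, the main theorem and an example from fintech. Section \ref{sec3} introduces the dynamic programming equation and gives first estimates. Section \ref{sec4} proves the asymptotics. The singular differential equation is studied in the appendix.

\section{The problem}\label{sec2}

\subsection{Branching diffusions}

We use the model of \cite{KO}, with coefficients that depend on the control only.

\paragraph{Probabilistic setting}
Let $\Ic=\{\varnothing\}\cup\bigcup_{n\ge1}\N^n$ be the set of labels. A filtered probability space satisfying the usual conditions carries mutually independent processes $B^i,Q^i$, $i\in\Ic$. Each $B^i$ is a Brownian motion in $\R^{d'}$. Each $Q^i$ is a Poisson measure on $\R_+\times\N$ with intensity $\gamma\,\d t\otimes\sum_kp_k\delta_k$, where $\gamma>0$ and $(p_k)_{k\geq 0}$ is a probability. Both properties hold with respect to the given filtration.

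\paragraph{Alive particles}
The population starts from the particle $\varnothing$. If $(\tau,k)$ is the first atom of $Q^i$ after the birth of $i$, then $i$ is replaced at time $\tau$ by $i0,\ldots,i(k-1)$. We write $\Vc_t$ for the set of particles alive at time $t$.

\paragraph{Controlled population}
A control is a family $\alpha=(\alpha^i)_{i\in\Ic}$ of progressively measurable processes with values in a set $A$. Each $\alpha^i$ may thus depend on the past of the whole population. We denote by $\Ac$ the set of controls. During its life, particle $i$ carries a state $(X^i,Y^i)\in\R^d\times\R$ with dynamics
\[
\d X^i_t=\mu_X(\alpha^i_t)\,\d t+\sigma_X(\alpha^i_t)\,\d B^i_t\;,\qquad
\d Y^i_t=\mu_Y(\alpha^i_t)\,\d t+\sigma_Y(\alpha^i_t)\cdot\d B^i_t\;.
\]
Children inherit the state of their parent, and $(X^\varnothing_0,Y^\varnothing_0)=(0,y)$. The target is given by Borel functions $g_i:\R^d\to\R$. The following assumption is in force throughout.

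\begin{Assumption}\label{H}
\begin{enumerate}[(i)]
\item $\sum_kk^2p_k<\infty$ and $r:=\gamma(\sum_kkp_k-1)>0$.
\item $A$ is a compact metric space and $\mu_X,\sigma_X,\mu_Y,\sigma_Y$ are continuous.
\item There are $\kk\in\R^d$ and $C_g\ge0$ such that $|g_i(x)-\kk\cdot x|\le C_g$ for all $i$ and $x$.
\item $\sigma(a):=|\sigma_X(a)^\top\kk-\sigma_Y(a)|>0$ for all $a\in A$.
\end{enumerate}
\end{Assumption}

We set $b(a):=\kk\cdot\mu_X(a)-\mu_Y(a)$, $\smin:=\min_A\sigma$, $\smax:=\max_A\sigma$ and $R:=\sqrt{2r}$. The survival probability of the population is denoted by $u_*\in(0,1]$.

\subsection{The stochastic target problem}

For a tolerated probability of failure $u$, the value function is
\[
v(T,u):=\inf\Big\{y\in\R~:~\exists\alpha\in\Ac\,,~\P\big(\exists i\in\Vc_T:~Y^i_T<g_i(X^i_T)\big)\le u\Big\}\;.
\]
The case $u=0$ is the problem of \cite{KO}. Under Assumption \ref{H} its value is $+\infty$, see Proposition \ref{verif}. For $u>u_*$ and large $T$, extinction alone satisfies the constraint. We therefore fix $u\in(0,u_*)$.

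Define the optimal speed, the excess speed and the set of optimal volatilities by
\begin{gather*}
c_*:=\min_{a\in A}\{b(a)+R\sigma(a)\}\;,\qquad
e(\sigma):=\inf\{b(a)+R\sigma-c_*~:~\sigma(a)=\sigma\}\;,\\
\Sigma:=\{\sigma~:~e(\sigma)=0\}\;,
\end{gather*}
with $\inf\emptyset=+\infty$. The function $e$ is nonnegative and lower semicontinuous, and $\Sigma$ is a nonempty compact subset of $(0,\infty)$. The object of our study is
\[
\Delta(T):=c_*T-v(T,u)\;.
\]

\begin{Definition}\label{nondeg}
A point $\sigma_*\in\Sigma$ is \emph{nondegenerate with index} $\chi\in[0,\infty)$ if, for $\sigma$ near $\sigma_*$,
\begin{itemize}
\item either $\chi>0$ and $e(\sigma)=\frac1{2\chi}(\sigma-\sigma_*)^2+O(|\sigma-\sigma_*|^3)$,
\item or $\chi=0$ and $e(\sigma)\ge k_0|\sigma-\sigma_*|$ for some $k_0>0$.
\end{itemize}
We then set $\ell(\sigma_*):=\frac32\left(\frac{\sigma_*}R+\chi\right)$.
\end{Definition}

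When $A$ is finite, all points of $\Sigma$ are nondegenerate with index $0$. Below, $f_1\asymp f_2$ means that the ratio stays between two positive constants.

\begin{Theorem}\label{main}
Let Assumption \ref{H} hold and let $u\in(0,u_*)$. As $T\to\infty$, we have the following.
\begin{enumerate}[(i)]
\item If $\Sigma=\{\sigma_*\}$ and $\sigma_*$ is nondegenerate, then
\[
\Delta(T)=\ell(\sigma_*)\log T+O(1)\;.
\]
\item If $\Sigma=\{\sigma_*\}$ and $e(\sigma)\asymp|\sigma-\sigma_*|^q$ near $\sigma_*$ for some $q>2$, then
\[
\Delta(T)\asymp T^{\frac{q-2}{2q-2}}\;.
\]
\item If $\Sigma=\{\sigma_1>\cdots>\sigma_n\}$ with $n\ge2$ and all these points are nondegenerate, then $\Delta(T)\sim\kappa_1T^{1/3}$, where $(\kappa_i)_{i<n}$ is the unique positive solution to
\begin{equation}\label{system}
\kappa_i=\pi\sum_{j=1}^{n-1}(\sigma_i\wedge\sigma_j-\sigma_n)\sqrt{\frac{\ell(\sigma_j)}{\kappa_j}}\;,\qquad 1\le i<n\;.
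\end{equation}
For $n=2$, this gives $\kappa_1=\big(\pi^2(\sigma_1-\sigma_2)^2\ell(\sigma_1)\big)^{1/3}$.
\item In all cases, $\Delta(T)\ge\frac{3\max\Sigma}{2R}\log T-O(1)$, and $\Delta(T)/\sqrt T$ converges to a finite limit $\kappa(\Sigma)$ that depends on $\Sigma$ only. This limit is positive if and only if $\Sigma$ has positive Lebesgue measure, and
\[
\kappa([\sigma_-,\sigma_+])=(\sigma_+-\sigma_-)\sqrt{2/\pi}\;.
\]
\end{enumerate}
\end{Theorem}

When $A$ is a singleton, (i) is Bramson's expansion \cite{Br78}. When $A$ is finite, (i) and (iii) cover every case. Formally putting $\sigma_1=r=1$, $\sigma_2=0$ and $\chi=0$ in (iii) gives $3^{1/3}\pi^{2/3}2^{-1/2}$, the constant of the consistent maximal displacement of branching Brownian motion \cite{Roberts}.

\subsection{An example of application from fintech}

Consider the market of \cite[Section 2.3]{KO}. Each version of a cryptocurrency has a price following $\d S^i_t=S^i_t(\mu\,\d t+\varsigma\,\d B^i_t)$, with $\varsigma>0$ and $S_0=1$, and the interest rate is $r_0$. On each branch, a proportion $a\in A=[0,1]$ of the wealth is invested in the asset. We wish to cover the claim $(S^i_T)^\kk$, with $\kk>1$, on all branches with probability at least $1-u$.

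Let $X$ and $Y$ be the logarithms of the price and of the wealth. Then $\sigma(a)=\varsigma(\kk-a)$ and $b=b_0-\vartheta\sigma+\sigma^2/2$, where
\[
b_0=(\kk-1)\Big(r_0+\frac{\kk\varsigma^2}2\Big)\;,\qquad\vartheta=\kk\varsigma-\frac{\mu-r_0}\varsigma\;.
\]
The unconstrained minimiser of $b+R\sigma$ is $\sigma_*=\vartheta-R$. It corresponds to the proportion
\[
a_*=\frac{\mu-r_0}{\varsigma^2}+\frac{\sqrt{2r}}\varsigma\;,
\]
that is, the growth-optimal proportion plus a term due to the forks. Suppose that $0<a_*<1$. Then $\chi=1$, and Theorem \ref{main}(i) gives the price
\[
\exp(v(T,u))\asymp T^{-3\vartheta/(2\sqrt{2r})}\exp\Big(\big(b_0-\tfrac12(\vartheta-\sqrt{2r})^2\big)T\Big)\;.
\]
The constant proportion $a_*$ has the same exponential rate, but with $\chi=0$. Dynamic hedging is therefore cheaper than this strategy by a factor of order $T^{3/2}$, whatever the values of the parameters.

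If only the proportions $0$ and $1$ are allowed and $a_*=1/2$, both are optimal. The logarithmic correction is then replaced by $\varsigma\big(3\pi^2\kk T/(2\sqrt{2r})\big)^{1/3}$, by Theorem \ref{main}(iii).

\section{Dynamic programming}\label{sec3}

In the sequel, $C$ denotes a constant that may change from line to line.

\subsection{Dynamic programming equation}

Let $f(w):=\gamma\big(1-w-\sum_kp_k(1-w)^k\big)$ for $w\in[0,1]$. This function is concave, it is positive on $(0,u_*)$, and for some constant $C_0$,
\begin{equation}\label{kpp}
0\le r-f(w)/w\le C_0w\;,\qquad w\in(0,1]\;.
\end{equation}
Fix a smooth nonincreasing function $U_0$ with $\mathbf 1_{(-\infty,0)}\le U_0\le\mathbf 1_{(-\infty,1)}$, and consider
\begin{equation}\label{hjb}
\partial_tU=\min_{a\in A}L^aU+f(U)\;,\quad U(0,\cdot)=U_0\;,\qquad L^a:=\tfrac12\sigma(a)^2\partial_{yy}-b(a)\partial_y\;.
\end{equation}
This Bellman equation is uniformly parabolic, and we use the following classical facts about it. Viscosity sub- and supersolutions with values in $[0,1]$ satisfy the comparison principle \cite{CIL}. By the Evans--Krylov theory \cite{Krylov,Wang}, there is a solution $U$ with values in $[0,1]$ such that $U_t$, $U_y$ and $U_{yy}$ are bounded and uniformly continuous on each strip $[0,T]\times\R$. By comparison, $U$ is nonincreasing in $y$. By the strong maximum principle, $U>0$ for $t>0$.

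\begin{Proposition}\label{verif}
There is a constant $C$ such that, for all $T>0$, $y\in\R$ and $u\in[0,1]$,
\[
U(T,y)<u~\Rightarrow~v(T,u)\le y+C\;,\qquad U(T,y)>u~\Rightarrow~v(T,u)\ge y-C\;.
\]
In particular, $v(T,0)=+\infty$.
\end{Proposition}

\begin{proof}
Set $Z^i:=\kk\cdot X^i-(Y^i-Y^\varnothing_0)$. This process does not depend on the initial capital. It has drift $b(\alpha^i)$ and volatility $\sigma(\alpha^i)$, and $Z^\varnothing_0=0$. Let $Z^*:=\max_{i\in\Vc_T}Z^i_T$, with $\max\emptyset=-\infty$. For an initial capital $y'$, the event of failure contains $\{Z^*>y'+C_g\}$ and is contained in $\{Z^*>y'-C_g\}$. Define
\[
\Pi_t:=\prod_{i\in\Vc_t}\big(1-U(T-t,y-Z^i_t)\big)\;,\qquad t\in[0,T]\;.
\]
Then $\mathbf 1_{Z^*\le y-1}\le\Pi_T\le\mathbf 1_{Z^*\le y}$. Since the driving processes are independent, It\^o's formula shows that $\Pi$ is a martingale plus the time integral of
\begin{equation}\label{drift}
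\sum_{i\in\Vc_t}\big(U_t-L^{\alpha^i_t}U-f(U)\big)(T-t,y-Z^i_t)\prod_{j\in\Vc_t\setminus\{i\}}\big(1-U(T-t,y-Z^j_t)\big)\;.
\end{equation}
The integrability required here follows from $\E|\Vc_t|=\exp(rt)$. By \eqref{hjb}, the expression \eqref{drift} is nonpositive. Hence $\P(Z^*>y-1)\ge U(T,y)$ for every control, which gives the second implication.

For the first one, take a Borel minimiser $\hat a(t,y)$ of $a\mapsto L^aU(t,y)$ and a time grid of mesh $\eta$. At each grid time $t_k$, let every alive particle $i$ choose the action $\hat a(T-t_k,y-Z^i_{t_k})$, and let $i$ and its descendants keep this action until $t_{k+1}$. Given the genealogy and the past at time $t_k$, the increment of $Z$ along a lineage within this step is Gaussian, with mean and variance $O(\eta)$. The derivatives of $U$ being bounded and uniformly continuous, the expectation of \eqref{drift} tends to $0$ with $\eta$, uniformly in $t$. Thus $\P(Z^*>y)\le U(T,y)+o(1)$, and the first implication follows.
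\end{proof}

\subsection{The equation in the moving frame}

For $t>0$, set $\varphi(t,\xi):=-\log U(t,c_*t+\xi)$. This function is nonnegative and nondecreasing in $\xi$. For $p\ge0$ and $m\in\R$, define
\begin{gather*}
K_\sigma(p):=\tfrac12(\sigma p-R)^2+p\,e(\sigma)\;,\qquad
\Gc(p,m):=\min_{\sigma\in\sigma(A)}\big\{K_\sigma(p)-\tfrac12\sigma^2m\big\}\;,\\
K(p):=\Gc(p,0)\;.
\end{gather*}
Since $\frac12\sigma^2p^2+(b-c_*)p+r=\frac12(\sigma p-R)^2+p(b+R\sigma-c_*)$, we get from \eqref{kpp} and \eqref{hjb}
\begin{equation}\label{phi}
0\le\varphi_t+\Gc(\varphi_\xi,\varphi_{\xi\xi})\le C_0\exp(-\varphi)\;.
\end{equation}
The function $\Gc$ is decreasing in $m$, and
\begin{equation}\label{crude}
K(p)-\tfrac12\smax^2m\le\Gc(p,m)\le K(p)-\tfrac12\smin^2m\;,\qquad m\ge0\;.
\end{equation}
The function $K$ is continuous and nonnegative, grows quadratically, and satisfies $K(0)=r$. Its set of zeros is $\Lambda:=\{R/\sigma:\sigma\in\Sigma\}$. We put
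\[
\lambda_+:=\max\Lambda\;,\qquad I(w):=\max_{p\ge0}\{wp-K(p)\}\;.
\]
Since $K(p)/(1+p^2)$ is bounded away from zero on $[\lambda_++\eta,\infty)$ for each $\eta>0$, we have $I(w)/w\to\lambda_+$ as $w\downarrow0$.

\begin{Lemma}\label{first}
\begin{enumerate}[(i)]
\item $\varphi(t,\xi)\ge p(\xi-1)-tK(p)$ for all $p\ge0$, $t>0$ and $\xi\in\R$.
\item If $w>0$ and $x>I(w)$, then $\varphi(t,wt)\le xt+C$ for all $t\ge1$.
\item There is a constant $C_u\ge1$ such that, if $\varphi(t,\xi)\le E$ and $\tau\ge C_u(1+E)$, then $\Delta(t+\tau)\le-\xi+C_u\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We read \eqref{hjb} in the variables $(t,\xi)$. The function $1\wedge\exp(tK(p)-p(\xi-1))$ is a supersolution, which gives (i).

For $n\ge3$ and $L>0$, let $\Psi(\xi)$ be equal to $1$ for $\xi\le0$, to $\cos^n(\xi/L)$ on $[0,\pi L/2]$, and to $0$ afterwards. This function is $C^1$ and piecewise $C^2$, so the subsolution inequalities below need only be checked on each piece. Where $\Psi>0$, the quantities $p=-(\log\Psi)'$ and $m=p'$ satisfy
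\[
p\ge0\;,\qquad0\le m\le n/L^2+p^2/n\;.
\]

(ii) Choose $w'>w$ with $I(w')<x$. Then $x>0$, and $K(p)-w'p+x\ge k_1(1+p^2)$ on $\R_+$ for some $k_1>0$. Take $n$, and then $L$, so large that $\smax^2m\le k_1(1+p^2)$. By \eqref{crude} and \eqref{kpp}, the function
\[
k_2\exp(-xt)\,\Psi(\xi-w't+\pi L/2)
\]
is a subsolution for $k_2>0$ small enough. It lies below $U_0$ at time $0$. This proves the bound for large $t$, and the remaining values of $t$ are covered by continuity.

(iii) Fix $u'\in(u,u_*)$ and let $2k_1=f(u')/u'$, so that $f(w)\ge2k_1w$ on $[0,u']$. Take $n=3$ and $L$ so large that $\frac12\sigma^2\Psi''\ge-k_1\Psi$ for all $\sigma\le\smax$. Let $\Theta'=k_1\Theta(1-\Theta/u')$ with $\Theta(0)=\frac12u'\exp(-E)$, and let $C_1=\max_A|c_*-b|$. Then
\[
(\tau,\xi')\mapsto\Theta(\tau)\,\Psi(\xi'-\xi+C_1\tau+\pi L/2)
\]
is a subsolution. As $U$ is monotone, this function lies below $U(t,c_*t+\xi')$ at $\tau=0$. Finally $\Theta(\tau)>u$ as soon as $\tau\ge C(1+E)$, and we conclude with Proposition \ref{verif}.
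\end{proof}

\section{PDE asymptotics}\label{sec4}

All the comparisons in this section are made at a first contact point. Let $\psi$ be smooth near such a point. By \eqref{phi} and the monotonicity of $\Gc$, we have there
\begin{align}
\psi_t+\Gc(\psi_\xi,\psi_{\xi\xi})&\ge0&&\text{if $\psi$ touches $\varphi$ from below,}\label{below}\\
\psi_t+\Gc(\psi_\xi,\psi_{\xi\xi})&\le C_0\exp(-\psi)&&\text{if $\psi$ touches $\varphi$ from above.}\label{above}
\end{align}
Our upper barriers are defined on regions unbounded to the left, but they are constant in $\xi$ near $-\infty$, locally uniformly in time. Since $\varphi$ is nondecreasing in $\xi$, a first contact point exists whenever the strict inequality $\varphi<\psi$ holds initially and fails later.

\subsection{The logarithmic regime}

For a nondegenerate point $\sigma_*\in\Sigma$ with index $\chi$, we write
\[
\lambda:=\frac R{\sigma_*}\;,\qquad D:=\frac{\sigma_*^2}2\;,\qquad\theta:=\frac1{1+\lambda\chi}\;,\qquad\ell:=\ell(\sigma_*)=\frac3{2\theta\lambda}\;.
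\]

\begin{Lemma}\label{expansion}
As $(p,m)\to(\lambda,0)$,
\[
\Gc(p,m)=D\big(\theta(p-\lambda)^2-m\big)+O\big(|p-\lambda|^3+|p-\lambda||m|+m^2\big)\;.
\]
\end{Lemma}

\begin{proof}
Let $\sigma=\sigma_*+x$ attain the minimum defining $\Gc(p,m)$. Comparing with $\sigma_*$ gives $(\sigma p-R)^2\le C((p-\lambda)^2+|m|)$, so that $x\to0$.

If $\chi=0$, replacing $\sigma_*$ by $\sigma$ increases the objective by at least $|x|(k_0p-C|p-\lambda|-C|m|)$. Hence $x=0$ and the formula holds with no remainder.

If $\chi>0$, the same comparison gives $x^2\le C((p-\lambda)^2+|x||m|)$, whence $|x|\le C(|p-\lambda|+|m|)$. For $x$ of this size, the objective equals
\[
\tfrac12\big(\sigma_*(p-\lambda)+\lambda x\big)^2+\frac{\lambda x^2}{2\chi}-Dm
\]
up to the stated remainder. The first two terms are minimal at $x=-\chi\theta\sigma_*(p-\lambda)$, where their sum is $D\theta(p-\lambda)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
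We proceed in four steps.

\paragraph{Step 1.} We define the barriers. Let $z:=\xi+\ell\log t$ and, for $t\ge1$ and $z\geq1$,
\begin{align*}
\omega(t,z)&:=z^{-1/2}+z^{5/2}t^{-3/2}-Lt^{-1/4}\;,\\
\psi^\pm&:=\lambda z+\frac1\theta\Big(-\log z+\frac{z^2}{4Dt}\pm\omega(t,z)\Big)\pm\Gamma\;,
\end{align*}
with constants $L,\Gamma\ge0$ to be chosen. Put $\varrho:=1/z+z/t$, and note that $1/t\le\varrho^2$. For small $\varrho$,
\[
\psi^\pm_\xi-\lambda=O(\varrho)\;,\qquad\psi^\pm_{\xi\xi}=O(\varrho^2)\;,\qquad\omega_z^2=O(\varrho^3)\;.
\]
The terms not involving $\omega$ produce $(\theta\ell\lambda-3/2)/t=0$, so Lemma \ref{expansion} gives
\[
\theta\big(\psi^\pm_t+\Gc(\psi^\pm_\xi,\psi^\pm_{\xi\xi})\big)=\pm\Lc\omega+O(\varrho^3)\;,\qquad
\Lc\omega:=\omega_t+\Big(\frac zt-\frac{2D}z\Big)\omega_z-D\omega_{zz}\;.
\]
Here $\psi^\pm_t$ is taken at fixed $\xi$ and $\omega_t$ at fixed $z$. A direct computation shows that
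\[
\Lc\omega=\frac D4z^{-5/2}+\Big(\frac zt\Big)^{5/2}+\frac L4t^{-5/4}-\frac{z^{-1/2}}{2t}-\frac{35D}{4t}\Big(\frac zt\Big)^{1/2}\;.
\]
By Young's inequality with exponents $5$ and $5/4$, we can fix $L$ such that $\Lc\omega\ge k_1\varrho^{5/2}$ for some $k_1>0$. Moreover $\exp(-\psi^+)\le Cz^{-3}\le C\varrho^3$, uniformly in $\Gamma\ge0$. Hence, for $z_0$ large and $w>0$ small, we have on the region $z_0\le z\le wt$
\begin{equation}\label{strict}
\psi^-_t+\Gc(\psi^-_\xi,\psi^-_{\xi\xi})<0\;,\qquad\psi^+_t+\Gc(\psi^+_\xi,\psi^+_{\xi\xi})>C_0\exp(-\psi^+)\;.
\end{equation}

\paragraph{Step 2.} We check the boundary $z=wt$. As $\lambda$ is the only zero of $K$, Lemma \ref{expansion} yields $I(w)=\lambda w+w^2/(4\theta D)+O(w^3)$. On this boundary we have
\[
\psi^\pm=t\big(I(w)\pm w^{5/2}/\theta+O(w^3)\big)+O(\log t)\pm\Gamma\;.
\]
Fix $w$ so small that $w^{5/2}/\theta$ exceeds twice the $O(w^3)$ term in absolute value. By Lemma \ref{first}(i)--(ii) and the monotonicity of $\varphi$, we then have $\psi^-<\varphi<\psi^+$ on this boundary for all $t\ge z_0/w$, provided that $\Gamma$ is large.

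\paragraph{Step 3.} We prove the lower bound on $\Delta$. Fix $t_0>z_0/w$. For large $\Gamma$, the function $\psi^-$ is negative on $\{z=z_0,\ t\ge t_0\}$ and on $\{t=t_0,\ z_0\le z\le wt_0\}$, while $\varphi\ge0$. By Step 2, \eqref{below} and \eqref{strict}, we get $\varphi>\psi^-$ for $t\ge t_0$ and $z_0\le z\le wt$. For a large fixed $z$, this gives $\varphi(T,z-\ell\log T)>\log(1/u)$ for all large $T$. Proposition \ref{verif} then yields $\Delta(T)\ge\ell\log T-C$.

\paragraph{Step 4.} We prove the upper bound on $\Delta$. For this we extend $\psi^+$ to $z<z_0$. Enlarging $z_0$ beforehand, we may assume that $\bar p:=\lambda-1/(2\theta z_0)>0$. Set $k_2:=\min_{[0,\bar p]}K>0$. Choose $j\in C^2((-\infty,0])$, constant near $-\infty$, with
\[
j(0)=0\;,\qquad j'(0)=\bar p\;,\qquad0\le j''\le k_2/\smax^2\;.
\]
In the variables $(t,z)$, put $\psi^+(t,z):=\psi^+(t,z_0)+j(z-z_0)$ for $z<z_0$. In this region $\Gc(\psi^+_\xi,\psi^+_{\xi\xi})\ge k_2/2$ by \eqref{crude}, and $\psi^+_t=O(1/t)$. The second inequality of \eqref{strict} therefore holds there for $t\ge t_0$, if $t_0$ and then $\Gamma$ are large.

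For large $t_0$, the right derivative of $\psi^+$ at $z_0$ is smaller than $\bar p$. So $\psi^+$ has a concave corner at $z_0$, and cannot touch $\varphi$ from above at that point. Finally, $\varphi<\psi^+$ on $\{t=t_0,\ z\le wt_0\}$ for large $\Gamma$. By Step 2 and \eqref{above}, we get $\varphi<\psi^+$ for $t\ge t_0$ and $z\le wt$. In particular $\varphi(t,z_0-\ell\log t)$ is bounded. Lemma \ref{first}(iii) with a constant $\tau$ gives $\Delta(T)\le\ell\log T+C$.
\end{proof}

\subsection{Comparison in the dual variable}

For the other regimes we use barriers of the form $\max_p\{p\xi+\delta(t,p)\}$. If $\delta$ is of class $C^{1,2}$, we write
\[
\Hc\delta(t,p):=\delta_t+\Gc\big(p,-1/\delta_{pp}\big)
\]
at the points where $\delta_{pp}<0$.

\begin{Lemma}\label{dual}
\begin{enumerate}[(i)]
\item Let $\delta\in C^{1,2}([t_0,\infty)\times[0,\lambda_+])$ vanish for $p=0$ and $p=\lambda_+$. Suppose that $\Hc\delta<0$ wherever $\delta_{pp}<0$. Then, for each fixed $p\in(0,\lambda_+)$,
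\[
\Delta(T)\ge\delta(T,p)/p-O(1)\;.
\]
\item Let $\lambda'>\lambda_+$, $\beta\in(0,1)$ and $E_0,E_1>0$. Let $\delta\in C^{1,2}([t_0,\infty)\times[0,\lambda'])$ satisfy $\delta_{pp}<0$, $\Hc\delta\ge1/t$ and
\[
\delta(t,0)=E_0t^\beta\;,\qquad\delta_p(t,0)\le E_1t^\beta\;,\qquad\liminf_{t\to\infty}\delta(t,\lambda')/t\ge0\;.
\]
Then $\limsup_{T\to\infty}\Delta(T)/T^\beta\le E_1+C_u^2E_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may increase $t_0$, and assume that $t_0\geq1$.

(i) Lemma \ref{first}(i) and $\varphi\ge0$ give $\varphi\ge\lambda_+(\xi-1)^+$. In particular $\varphi-p\xi\ge-\lambda_+$ for $p\in[0,\lambda_+]$. Consider
\[
\Phi(t,\xi,p):=\varphi(t,\xi)-p\xi-\delta(t,p)+\Gamma\;,\qquad\Gamma:=\lambda_++1+\max|\delta(t_0,\cdot)|\;.
\]
This function is positive at time $t_0$. On bounded time intervals, it is positive for $p$ near $0$ or $\lambda_+$, and for the other values of $p$ it tends uniformly to $+\infty$ with $|\xi|$. If $\Phi$ is not positive everywhere, it therefore has a first zero, with $p\in(0,\lambda_+)$. At this point $\varphi_t\le\delta_t$, $\varphi_\xi=p$ and
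\[
\begin{pmatrix}\varphi_{\xi\xi}&-1\\-1&-\delta_{pp}\end{pmatrix}\ge0\;.
\]
Thus $\delta_{pp}<0$ and $\varphi_{\xi\xi}\ge-1/\delta_{pp}$. By \eqref{phi}, $\Hc\delta\ge0$, a contradiction. So $\varphi(T,\xi)>p\xi+\delta(T,p)-\Gamma$, and Proposition \ref{verif} gives the claim.

(ii) Take $t_0$ so large that $C_0\exp(-E_0t^\beta)<1/t$ for $t\geq t_0$, and take $w>0$ with $I(w)<\lambda'w$. Set
\[
\psi(t,\xi):=\Gamma+\max_{p\in[0,\lambda']}\{p\xi+\delta(t,p)\}\;.
\]
We have $\psi\ge\Gamma+E_0t^\beta$, with equality for $\xi\le-\delta_p(t,0)$. We also have $\psi(t,wt)\ge\Gamma+\lambda'wt+\delta(t,\lambda')$. By Lemma \ref{first}(ii), we can choose $\Gamma\ge0$ such that $\varphi<\psi$ on the parabolic boundary of $\{t\ge t_0,\ \xi\le wt\}$.

Suppose that there is a first contact point $(t,\xi)$. Let $p$ be the maximiser at this point, which is unique, and let $m=-1/\delta_{pp}(t,p)$. By the envelope theorem, $\psi_t=\delta_t(t,p)$. We expand $\delta(t,\cdot)$ at $p$ and use the first-order condition $(\xi+\delta_p(t,p))(p'-p)\le0$ for $p'\in[0,\lambda']$. This gives
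\[
\psi(t,\xi+x)\le\psi(t,\xi)+px+\tfrac12mx^2+o(x^2)\;,
\]
including when $p$ is an endpoint. Hence $\varphi_t\ge\delta_t$, $\varphi_\xi=p$ and $\varphi_{\xi\xi}\le m$. Now \eqref{phi} gives $\Hc\delta\le C_0\exp(-\psi)<1/t$, a contradiction.

Consequently $\varphi(t,-E_1t^\beta)\le\Gamma+E_0t^\beta$ for $t\ge t_0$. We conclude by applying Lemma \ref{first}(iii) with $\tau=C_u(1+\Gamma+E_0T^\beta)$ and $t=T-\tau$.
\end{proof}

We shall build $\delta$ from the kernels
\[
G_\lambda(p,p'):=\frac p\lambda(\lambda-p')^+-(p-p')^+\;,\qquad p,p'\ge0\;.
\]
They satisfy $-\partial_{pp}\int G_\lambda(p,p')N(p')\,\d p'=N(p)$ for continuous $N$ on a bounded interval. For $p\in[0,\lambda]$, $G_\lambda(p,\cdot)$ is the Dirichlet Green function of $(0,\lambda)$, extended by zero. In general we have
\begin{equation}\label{green}
-(p-\lambda)^+\le G_\lambda(p,p')\;,\qquad\text{and}\qquad G_\lambda(p,p')\le(\lambda-p')^+\quad\text{if }p\le\lambda\;.
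\end{equation}

\subsection{A degenerate optimal volatility}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\lambda=\lambda_+=R/\sigma_*$ and $\lambda'=\lambda+1$. For $p$ near $\lambda$, we have $K(p)\le p\,e(R/p)$, and $K_\sigma(p)$ is at least a positive multiple of $|\sigma-R/p|^2+|\sigma-\sigma_*|^q$. Since $q>2$, it follows that
\[
k_1|p-\lambda|^q\le K(p)\le C|p-\lambda|^q\qquad\text{on }[0,\lambda']
\]
for some $k_1>0$. Put $\beta=(q-2)/(2q-2)$ and $N(t,p):=(|p-\lambda|^q+t^{\beta-1})^{-1}$. Then $N_t>0$, and the change of variable $p-\lambda=t^{-1/(2q-2)}x$ gives, for $t\geq1$,
\begin{align*}
\int_0^\lambda(\lambda-p)N\,\d p&\asymp t^\beta\;,&\int_0^\lambda(\lambda-p)N_t\,\d p&\le Ct^{\beta-1}\;,\\
\int_0^{\lambda'}N\,\d p&\le Ct^{1/2}\;,&\int_0^{\lambda'}N_t\,\d p&\le Ct^{-1/2}\;.
\end{align*}

For the lower bound, take $\delta=\eta\int_0^\lambda G_\lambda(\cdot,p')N(t,p')\,\d p'$ on $[0,\lambda]$. By \eqref{crude} and \eqref{green},
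\[
\Hc\delta\le\Big(C\eta+C-\frac{\smin^2}{2\eta}\Big)\frac1N<0
\]
for small $\eta>0$. Since $\delta(T,\lambda/2)\asymp T^\beta$, Lemma \ref{dual}(i) gives the lower bound.

For the upper bound, take on $[0,\lambda']$
\[
\delta=E_0t^\beta+\frac{\smax^2}{k_1}\int_0^{\lambda'}G_\lambda(\cdot,p')N(t,p')\,\d p'\;.
\]
By \eqref{green} and Young's inequality,
\[
\delta_t\ge\beta E_0t^{\beta-1}-C(p-\lambda)^+t^{-1/2}\ge(\beta E_0-C)t^{\beta-1}-\frac{k_1}2|p-\lambda|^q\;,
\]
with $C$ independent of $E_0$. By \eqref{crude}, $\Gc(p,-1/\delta_{pp})\ge\frac{k_1}2(|p-\lambda|^q-t^{\beta-1})$. Thus $\Hc\delta\ge t^{\beta-1}$ for large $E_0$. Moreover $\delta_p(t,0)\le Ct^\beta$ and $\delta(t,\lambda')\ge-Ct^{1/2}$, so Lemma \ref{dual}(ii) applies.
\end{proof}

\subsection{Several optimal volatilities}

Parts (iii) and (iv) of Theorem \ref{main} will follow from a single result.

\begin{Theorem}\label{scaling}
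Suppose that, for some $s\in(0,1]$, the measures
\begin{equation}\label{nu}
\eps^s\,\frac{r\,\d p}{p^2(K(p)+\eps)}
\end{equation}
converge vaguely on $(0,\infty)$, as $\eps\downarrow0$, to a measure $\nu$. Let $\beta=s/(1+s)$. Then
\[
\lim_{T\to\infty}\Delta(T)/T^\beta=h'(0)\;,
\]
where $h=0$ if $\nu((0,\lambda_+))=0$, and otherwise $h$ is the unique continuous function on $[0,\lambda_+]$, positive in the interior, such that
\begin{equation}\label{ode}
h(p)=\int_{(0,\lambda_+)}G_{\lambda_+}(p,p')\,(\beta h(p'))^{-s}\,\nu(\d p')\;.
\end{equation}
\end{Theorem}

The measure $\nu$ is finite and carried by $\Lambda$. Existence and uniqueness of $h$ are proved in Lemma \ref{lemode}, which also provides, for $\eta\in(0,1)$, two approximations $h_\eta$ and $\tilde h_\eta$. They solve $-h''=(\beta h)^{-s}\nu$ on $(0,\lambda_+)$ and on $(0,\lambda_++\eta)$ respectively, with boundary values $\eta$. We extend them by $\eta$ to the right.

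\begin{proof} We proceed in four steps.

\paragraph{Step 1.} We study the operator near the zeros of $K$. For $\eps>0$, let
\[
M(p,\eps):=\min_{\sigma\in\sigma(A)}\frac{2(K_\sigma(p)+\eps)}{\sigma^2}\;.
\]
Then $\eps+\Gc(p,m)$ has the same sign as $M(p,\eps)-m$, and $M\ge2K/\smax^2$. Suppose that $K(p)+\eps\le\rho$ with $\rho$ small. The minimisers defining $K(p)$ and $M(p,\eps)$ both satisfy $K_\sigma(p)\le C\rho$, and so $\sigma^2/2=(r/p^2)(1+O(\sqrt\rho))$. Given $\eta\in(0,1)$, we can therefore fix $\rho\in(0,r)$ such that
\begin{equation}\label{M}
\frac1{1+\eta}<\frac{r\,M(p,\eps)}{p^2(K(p)+\eps)}<\frac1{1-\eta}\qquad\text{whenever }K(p)+\eps\le\rho\;.
\end{equation}
Let $\zeta:\R_+\to[0,1]$ be continuous, equal to $1$ on $\{K\le\rho/4\}$ and to $0$ on $\{K\ge\rho/2\}$. Its support is compact in $(0,\infty)$.

\paragraph{Step 2.} For a continuous function $g>0$, define
\[
\eps_g(t,p):=\beta g(p)t^{\beta-1}\;,\qquad N_g(t,p):=\frac{r\,\zeta(p)}{p^2(K(p)+\eps_g(t,p))}\;.
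\]
We claim that, weakly as $t\to\infty$,
\begin{equation}\label{conv}
t^{-\beta}N_g\,\d p\to(\beta g)^{-s}\nu\;,\qquad t^{1-\beta}\partial_tN_g\,\d p\to\beta(\beta g)^{-s}\nu\;.
\end{equation}
Indeed, let $\phi\ge0$ be continuous and set
\[
F(\eps):=\int\frac{r\,\phi\,\zeta\,\d p}{p^2(K+\eps\beta g)}\;.
\]
Using a partition of unity on whose supports $g$ is nearly constant, we get from the assumption that $\eps^sF(\eps)\to F_0:=\int\phi\,(\beta g)^{-s}\d\nu$. The convex functions $x\mapsto\eps^sF(\eps x)$ then converge to $F_0x^{-s}$, so their derivatives converge too, that is $\eps^{s+1}F'(\eps)\to-sF_0$. Taking $\eps=t^{\beta-1}$ and using $(1-\beta)s=\beta$ proves \eqref{conv}.

The measures in \eqref{conv} are nonnegative and the kernels $G_\lambda$ are Lipschitz. The corresponding potentials therefore converge uniformly on bounded intervals.

\paragraph{Step 3.} We prove the lower bound. Take $g=h_\eta$ and, on $[0,\lambda_+]$,
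\[
\delta(t,p):=(1-\eta)\int_0^{\lambda_+}G_{\lambda_+}(p,p')N_g(t,p')\,\d p'\;.
\]
By Step 2, uniformly in $p$,
\[
t^{-\beta}\delta\to(1-\eta)(h_\eta-\eta)\;,\qquad t^{1-\beta}\delta_t\to\beta(1-\eta)(h_\eta-\eta)\;.
\]
For large $t$ we thus have $\delta_t<\eps_g<\rho/2$. Where $\delta_{pp}<0$, we have $K<\rho/2$, and \e{}\eqref{M} gives $-1/\delta_{pp}>M(p,\eps_g)$. Hence $\Hc\delta<0$ at these points. We apply Lemma \ref{dual}(i) with $p<\min\Lambda$. Since $h_\eta$ is affine on $[0,\min\Lambda]$, we obtain
\[
\liminf_{T\to\infty}\Delta(T)/T^\beta\ge(1-\eta)h_\eta'(0)\;.
\]

\paragraph{Step 4.} We prove the upper bound. Take $g=\tilde h_\eta$, $\lambda'=\lambda_++\eta$ and, on $[0,\lambda']$,
\[
\delta(t,p):=2\eta t^\beta+\int_0^{\lambda'}G_{\lambda'}(p,p')\Big((1+\eta)N_g(t,p')+\frac{2\smax^2}\rho\Big)\d p'\;.
\]
For large $t$, we have $-1/\delta_{pp}\le M(p,\eps_g)$. This follows from \eqref{M} where $K\le\rho/4$, and from $M\ge2K/\smax^2$ elsewhere. Hence $\Hc\delta\ge\delta_t-\eps_g$. By Step 2, uniformly in $p$,
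\[
t^{1-\beta}\delta_t\to\beta\big(2\eta+(1+\eta)(\tilde h_\eta-\eta)\big)\ge\beta(\tilde h_\eta+\eta)\;.
\]
So $\Hc\delta\ge\frac12\beta\eta\,t^{\beta-1}\ge1/t$ for large $t$. We also have $\delta(t,0)=\delta(t,\lambda')=2\eta t^\beta$ and, by \eqref{conv}, $t^{-\beta}\delta_p(t,0)\to(1+\eta)\tilde h_\eta'(0)$. Lemma \ref{dual}(ii) gives
\[
\limsup_{T\to\infty}\Delta(T)/T^\beta\le(1+\eta)\tilde h_\eta'(0)+\eta+2C_u^2\eta\;.
\]
By Lemma \ref{lemode}, the bounds of Steps 3 and 4 both tend to $h'(0)$ as $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii) and (iv)]
We rewrite \eqref{ode} in terms of volatilities. Let $\sigma_-=\min\Sigma$, $p=R/\sigma$, $p'=R/\sigma'$ and $k(\sigma):=h(p)/p$. For $p,p'\in(0,\lambda_+]$, we have
\[
\frac{G_{\lambda_+}(p,p')}{pp'}=\frac1{p\vee p'}-\frac1{\lambda_+}=\frac{\sigma\wedge\sigma'-\sigma_-}R\;.
\]
Thus \eqref{ode} is equivalent to
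\begin{equation}\label{kvol}
k(\sigma)=\frac1R\int_{(0,\lambda_+)}(\sigma\wedge\sigma'-\sigma_-)\,(p')^{1-s}\,(\beta k(\sigma'))^{-s}\,\nu(\d p')\;,
\end{equation}
and $h'(0)=k(\max\Sigma)$.

(iii) Let $\lambda_j,D_j,\theta_j$ be the constants attached to $\sigma_j$. By Lemma \ref{expansion}, $K(p)\sim D_j\theta_j(p-\lambda_j)^2$ near $\lambda_j$, and we have $r/\lambda_j^2=D_j$. The measures \eqref{nu} with $s=1/2$ therefore converge to the measure with mass $\pi\sqrt{D_j/\theta_j}$ at each $\lambda_j$. Here $\beta=1/3$, and
\[
\frac1R\sqrt{3\lambda_j}\sqrt{D_j/\theta_j}=\sqrt{\ell(\sigma_j)}\;.
\]
So \eqref{kvol} at the points $\sigma_i$ is the system \eqref{system}, with $\kappa_i=k(\sigma_i)$. Conversely, a positive solution to \eqref{system} defines a solution to \eqref{kvol}, which gives uniqueness.

(iv) Restricting $A$ to a single optimal action with volatility $\max\Sigma$ can only increase $v$. The logarithmic bound then follows from part (i) with $\chi=0$.

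Next, take $s=1$. By dominated convergence, the measures \eqref{nu} always converge to $\nu=r\mathbf 1_\Lambda p^{-2}\d p$. Thus $\Delta(T)/\sqrt T$ converges. The limit is $0$ if $\Sigma$ is Lebesgue-null. Otherwise it equals $k(\max\Sigma)>0$, where by \eqref{kvol}
\[
k(\sigma)=\int_\Sigma\frac{\sigma\wedge\sigma'-\sigma_-}{k(\sigma')}\,\d\sigma'\;.
\]
This equation involves $\Sigma$ only. If $\Sigma=[\sigma_-,\sigma_+]$, it gives $k''=-1/k$ on $(\sigma_-,\sigma_+)$, $k(\sigma_-)=0$ and $k'(\sigma_+)=0$. With $\kappa=k(\sigma_+)$, we get $(k')^2=2\log(\kappa/k)$, and therefore
\[
\sigma_+-\sigma_-=\int_0^\kappa\frac{\d x}{\sqrt{2\log(\kappa/x)}}=\kappa\sqrt{\pi/2}\;.\qedhere
\]
\end{proof}

\appendix
\section{Appendix}
\subsection{The singular boundary value problem}

\begin{Lemma}\label{lemode}
Let $\nu$ be a finite measure carried by $\Lambda$, and let $s,\beta>0$. For $\eta>0$ and $\lambda'\ge\lambda_+$, there is a unique continuous function $h\ge\eta$ on $[0,\lambda']$ such that
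\begin{equation}\label{reg}
h=\eta+\int G_{\lambda'}(\cdot,p')\,(\beta h(p'))^{-s}\,\nu(\d p')\;.
\end{equation}
Denote it by $h_\eta$ when $\lambda'=\lambda_+$, and by $\tilde h_\eta$ when $\lambda'=\lambda_++\eta$. As $\eta\downarrow0$, both functions converge uniformly on $[0,\lambda_+]$ to the same limit $h$, and their derivatives at $0$ converge to $h'(0)$. If $\nu((0,\lambda_+))=0$, then $h=0$. Otherwise $h$ is the unique continuous solution to \eqref{ode} that is positive on $(0,\lambda_+)$.
\end{Lemma}

\begin{proof}
The right-hand side of \eqref{reg} defines a continuous map from $\{h\in C([0,\lambda']):h\ge\eta\}$ into a compact subset of this set. Schauder's theorem gives a solution.

Let $h_1$ and $h_2$ be continuous on a closed interval, and be positive solutions to $-h''=(\beta h)^{-s}\nu$ in its interior. Then $h_1-h_2$ is convex on each component of $\{h_1>h_2\}$. Hence $(h_1-h_2)^+$ is maximal at an endpoint of the interval. This comparison principle gives both uniqueness statements. It also gives $0\le h_\eta-h_{\eta'}\le\eta-\eta'$ for $\eta'<\eta$.

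Thus $h_\eta$ decreases uniformly to a concave function $h\ge0$. If $\nu((0,\lambda_+))=0$, then $h_\eta=\eta$ and $h=0$. Otherwise $h$ solves \eqref{ode} by monotone convergence. In that case it cannot vanish identically, so by concavity it is positive on $(0,\lambda_+)$.

Put $x_\eta:=\tilde h_\eta(\lambda_+)\geq\eta$. By concavity, $\tilde h_\eta\ge x_\eta\min\Lambda/\lambda_+$ on $\Lambda$. Since $G_{\lambda_++\eta}(\lambda_+,\cdot)\le\eta$, equation \eqref{reg} gives $x_\eta\le\eta+C\eta x_\eta^{-s}$. Hence $x_\eta\to0$. The comparison principle on $[0,\lambda_+]$ yields $|\tilde h_\eta-h_\eta|\le x_\eta$, so $\tilde h_\eta$ also converges to $h$. Finally, all these functions are affine on $[0,\min\Lambda]$, so their derivatives at $0$ converge.
\end{proof}

\end{document}
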